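\documentclass[twocolumn,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Cooling and magnetism of two-dimensional trapped fermions at low entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation between entropy, temperature and magnetism in a harmonically trapped Fermi gas on a square lattice is bounded analytically, down to arbitrarily low temperature. Starting from the recently established N\'eel order of the ground state, we prove that heating lowers the free energy of the half-filled, strongly coupled Hubbard model by at least a constant times $T^3/J^2$, the form predicted by spin-wave theory. In a wide trap, a small entropy $s$ per site of the Mott domain then guarantees $T\le C(t^2/U)\sqrt{s}$, whatever phases occupy the doped rings. It also guarantees a nearest-neighbor spin correlation within $C(s^{3/2}+t^2/U^2)$ of its value in the Heisenberg ground state. We show that the term $t^2/U^2$ cannot be improved.
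\end{abstract}

\maketitle

The antiferromagnetic Mott insulator is the starting point of most theories of the cuprates \cite{lee}, and the square-lattice Hubbard model is its simplest realization. At low temperature its thermodynamics is expected to be that of free spin waves, with a thermal free energy proportional to $T^3$ \cite{kubo,hn}. Laws of this kind have been proved for ferromagnets, whose ground state is known explicitly \cite{cgs,klippel}. For the spin-$\frac12$ antiferromagnet, even N\'eel order at $T=0$ was established only this year, first for the Heisenberg model \cite{chadha} and then for the Hubbard model at strong coupling \cite{ms}. In two dimensions this order disappears at every $T>0$ \cite{mw}, so its thermal consequences are not immediate.

These consequences matter for optical lattice experiments, which control the entropy and not the temperature. Raising the repulsion adiabatically can cool the gas \cite{werner}, although the effect is weak in the uniform two-dimensional system at moderate coupling \cite{paiva}. Chiesa, Varney, Rigol and Scalettar \cite{chiesa} simulated about 560 trapped fermions by determinant quantum Monte Carlo. They found cooling that becomes mild beyond $U=8t$, and identified this coupling as the best one for observing magnetism, at fixed temperature or entropy. The sign problem confined them to $T\ge0.31t$. Linked-cluster expansions showed that cooling continues at larger $U$, where the entropy approaches that of the Heisenberg model \cite{khatami}. Experiments have since reached temperatures near $0.05t$ at half filling \cite{xu}.

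We write the grand-canonical Hamiltonian of the trapped gas as
\begin{equation}
H=\sum_{\langle ij\rangle}K_{ij}+\sum_i\Big(\frac U2q_i^2-\mu_iq_i\Big),
\label{ham}
\end{equation}
where $K_{ij}=-t\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+\mathrm{H.c.})$, $q_i=n_i-1$ and $\mu_i=\mu_0-Vr_i^2$. Half filling corresponds to $\mu_i=0$, and the exchange energy is $J=4t^2/U$. We take $\mu_0\ge0$ and consider the wide-trap limit $V\to0$ at fixed $t$, $U$, $T$ and $\mu_0$.

Here we prove bounds on the temperature and the magnetism of this gas at given entropy. They have no lower limit on $T$ and make no assumption about the doped regions. To our knowledge they include the first free-energy bound with the spin-wave exponent for a quantum antiferromagnet of fixed spin.

We characterize the gas by two numbers. Let the Mott domain $\mathcal M$ consist of the sites with $|\mu_i|\le U/2-10t$, and its inner part $\mathcal M'$ of those with $|\mu_i|\le U/4$. The first number is $s=\mathcal S/|\mathcal M|$, where $\mathcal S$ is the entropy of the \emph{whole} cloud. It equals the entropy per particle divided by the fraction $|\mathcal M|/N$. The second is $h$, the average of $-\langle\mathbf S_i\cdot\mathbf S_j\rangle$ over the bonds of $\mathcal M'$. The correlation $C_{10}$ of Ref.~\cite{chiesa} averages to $-4h/3$. Both $s$ and $h$ denote limits along any sequence $V\to0$ on which they converge. We write $h_0\approx0.335$ for the value of $h$ in the Heisenberg ground state.

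Our main result is that there are positive constants $U_0/t$, $s_0$, $c$ and $C$, independent of all parameters, such that for $U\ge U_0$ and $s\le s_0$
\begin{gather}
T\le CJ\sqrt s,\label{cool}\\
\frac{c\,t^2}{(U+t)^2}\le h_0-h\le C\Big(s^{3/2}+\frac{t^2}{U^2}\Big).\label{mag}
\end{gather}
The left inequality in Eq.~\eqref{mag} holds for every $U>0$ and every $T$. Complete proofs are given in the supplementary material.

These statements rest on a property of the uniform model. Let $f(\mu,T)$ be its grand potential per site, and let $F(T)=f(0,0)-f(0,T)$. We prove that
\begin{equation}
F(T)\ge c\,T^3/J^2\qquad(U\ge U_0,\ T\le cJ).
\label{uniform}
\end{equation}
The coefficient can be made explicit as $T\to0$. At any $U$ for which the ground state has spontaneous staggered magnetization $m>0$,
\begin{equation}
\liminf_{T\to0}\frac{F(T)}{T^3}\ge\frac{\zeta(3)}{2\pi v^2},\qquad v=\frac{k}{\sqrt2\,m},
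\label{debye}
\end{equation}
where $-k$ is the kinetic energy per bond in that state. The right side is exactly the coefficient for one branch of free bosons with velocity $v$. In the trap, at fixed $U\ge U_0$, it gives
\begin{equation}
\limsup_{s\to0}\frac{T}{\sqrt s}\le\sqrt{\frac{\pi}{\zeta(3)}}\;\frac km .
\label{coolsharp}
\end{equation}

The mechanism is the following. In an ordered state, a slowly varying twist of the spins and a slowly varying canting are conjugate variables, with a commutator proportional to $m$. Sum rules based on this fact bound the energy of a single magnon \cite{momoi,stringari}. A bound on the entropy needs an extensive number of magnons, created on a ground state whose fluctuations and entanglement are unknown. We therefore apply random twists and cantings in boxes of size $\ell\sim J/T$. Their energy cost depends only on $k$. Their action is close to Gaussian noise on a set of oscillators, and such noise produces at least the Bose entropy from \emph{any} input \cite{ghg}. The ground state then enters only through $k$ and $m$.

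To gauge the strength of Eq.~\eqref{debye}, we use published numerical values for the Heisenberg limit \cite{sandvik}. They give $k\approx1.17J$ and $m\approx0.307$, so $v\approx2.7J$. Effective field theory has two branches of velocity $1.66J$ \cite{hn,sandvik}. Our bound thus has the expected power of $T$ and about one fifth of the expected coefficient.

Equation~\eqref{cool} shows that adiabatic cooling does not level off. As long as $s$ stays below $s_0$, the temperature is at most a constant times $t^2/U$. Equation~\eqref{mag} determines the coupling that an experiment needs. To come within a small $\delta$ of the Heisenberg correlation, $U\ge ct/\sqrt\delta$ is necessary, while $U\ge Ct/\sqrt\delta$ together with $s\le c\delta^{2/3}$ is sufficient. In particular, a gas prepared at small $s$ with $U\ge ts^{-3/4}$ has stronger correlations than \emph{every} gas with $U<cts^{-3/4}$, however cold. The optimum near $8t$ found in Ref.~\cite{chiesa} therefore cannot persist to arbitrarily low entropy.

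The scope of these results is limited in three ways. We prove no upper bound on the entropy, so Eqs.~\eqref{cool} and \eqref{uniform} are one-sided. The threshold $U_0$ inherited from Ref.~\cite{ms} is not explicit, so we make no numerical statement at the simulated parameters. Finally, we prove nothing about pairing. The doped rings enter only through a nonnegative contribution to the entropy, and the bounds hold whether they are normal, striped or superfluid.

In summary, ground-state N\'eel order forces the two-dimensional Hubbard model to store at least a spin-wave amount of entropy. In a trap this turns a measured entropy into a guaranteed temperature and spin correlation, in a regime that the sign problem closes to determinant Monte Carlo simulation of the cloud.

\clearpage
\begin{center}\textbf{Supplementary material}\end{center}

\paragraph*{Results taken from the literature}
Constants $c,C>0$ may change from line to line. We write $\epsilon_i=\pm1$ for the sublattice sign, $\mathcal S$ for the von Neumann entropy, and $g(\nu)=(\nu+1)\ln(\nu+1)-\nu\ln\nu$. We use three results.

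(i) For $U\ge U_0$, the half-filled ground state on even $L\times L$ tori satisfies
\begin{equation*}
\liminf_{L\to\infty} L^{-4}\Big\langle\Big(\sum_i\epsilon_i\mathbf S_i\Big)^2\Big\rangle\ge0.002 .
\end{equation*}
This is Theorem 1.2 and Corollary 1.3 of Ref.~\cite{ms}, which rest on the computer-assisted theorem of Ref.~\cite{chadha}. By the variational argument of Ref.~\cite{khl}, there are then states of minimal energy density with staggered magnetization at least $\sqrt{0.002/3}>m_0\equiv1/40$.

(ii) Displace each of finitely many oscillators by independent isotropic Gaussian noise that adds $\nu_j$ quanta on average to the $j$th. For every input with finite second moments, entangled or not, the output entropy is at least $\sum_jg(\nu_j)$ \cite{ghg}.

(iii) Let two states of a bipartite system be within trace distance $\varepsilon$. Suppose that the first subsystem consists of $d$ oscillators, with mean energy at most $E$ in both states. Then the entropies of the first subsystem conditioned on the second differ by at most $C_d\,\varepsilon\ln(2+E/\varepsilon)$. This is the energy-constrained Alicki--Fannes inequality \cite{winter}.

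\paragraph*{The ordered ground state}
Consider the uniform model at $\mu=0$. Let the lattice symmetries act with an additional spin rotation by $\pi$ about $z$ whenever they exchange the sublattices. Among the invariant states of minimal energy density, choose $\omega$ to maximize $m=\omega(\epsilon_iS_i^x)$. Every bond has the same kinetic energy $\omega(K_{ij})=-k$. Since $f(0,0)<0$ and the interaction is nonnegative, $k>0$. By (i), $m\ge m_0$ for $U\ge U_0$.

Decompose $\omega$ into components that are ergodic under these translations. Each component minimizes the energy. None has magnetization above $m$, since averaging it over the point group would give a better choice of $\omega$. Almost all components therefore have magnetization $m$. By the mean ergodic theorem, averages of $\epsilon_iS^x_i$ over large blocks converge to $m$ in mean square.

\paragraph*{The trial state and its energy}
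Tile a large square $\Lambda$ by boxes of side $\ell$. In each box use the orthonormal functions
\begin{equation*}
u_p(i)=\frac2\ell\sin\frac{\pi p_1i_1}{\ell}\sin\frac{\pi p_2i_2}{\ell},
\end{equation*}
which vanish on its boundary. Here $p$ runs over a fixed set of $M$ pairs of positive integers. Define
\begin{gather*}
X_p=\ell^{1/2}\sum_iu_p(i)S_i^z,\qquad
Y_p=\ell^{-1/2}\sum_iu_p(i)\epsilon_iS^y_i,\\
A_{pp'}=i[X_p,Y_{p'}]=\sum_iu_p(i)u_{p'}(i)\epsilon_iS_i^x .
\end{gather*}
The operators $A_{pp'}$ commute with each other and have norm at most $1/2$. For $w=(a,b)\in\mathbb R^{2M}$ let
\begin{equation*}
G(w)=\sum_p(a_pX_p+b_pY_p),\qquad R(w)=e^{iG(w)}.
\end{equation*}

The trial state $\rho$ is obtained from $\omega|_\Lambda$ by two operations in each box.

First, the distinct entries of $A$ are measured with Gaussian pointers of variance $\ell^{-1/2}$. The record is a symmetric matrix $y$, which is discarded. This is equivalent to applying $\exp(i\sum\xi_{pp'}A_{pp'})$ with independent centered Gaussians $\xi_{pp'}$ of variance $\ell^{1/2}/4$.

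Second, $R(w)$ is applied, where $a_p$ and $b_p$ are independent centered Gaussians with standard deviations $\alpha_p$ and $\gamma_p$. Their joint density is denoted $\varphi(w)$. We choose
\begin{equation*}
\alpha_p/\gamma_p=\sqrt8/(\pi|p|)
\end{equation*}
and fix the products $\alpha_p\gamma_p$ later. In this paragraph and the next, constants depend only on the set of modes and on $\alpha_p,\gamma_p$.

Both operations rotate the spin at each site $i$ by some $U_i=\exp(i\boldsymbol\theta_i\cdot\boldsymbol\sigma/2)$. On-site terms are unchanged, and the hopping acquires the matrix $U_i^\dagger U_j$. The average of this matrix is a real multiple $c_{ij}$ of the identity. For the first operation this follows from $\xi\to-\xi$. For the second, the symmetries $a\to-a$ and $b\to-b$ make the average commute with $\sigma^y$ and $\sigma^z$. Denoting averages by $\mathbb E$, we have
\begin{equation*}
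1-c_{ij}=\tfrac12\mathbb E\|U_i-U_j\|^2\le\tfrac18\mathbb E|\boldsymbol\theta_i-\boldsymbol\theta_j|^2 .
\end{equation*}
The two factors $c_{ij}$ multiply, so the energy cost is at most $k$ times the sum of these bounds over bonds and operations.

In the first operation the angles are of order $\ell^{-7/4}$, which costs at most $Ck\ell^{-3/2}$ per box. In the second, put $\kappa_p=\pi|p|/\ell$. The sum of $\mathbb E|\boldsymbol\theta_i-\boldsymbol\theta_j|^2$ over the bonds of a box is at most
\begin{equation*}
\sum_p\big(\ell\kappa_p^2\alpha_p^2+8\gamma_p^2/\ell\big)=2\sqrt8\sum_p\kappa_p\alpha_p\gamma_p .
\end{equation*}
The energy added per box therefore obeys
\begin{equation}
\Delta E\le\frac k{\sqrt2}\sum_p\kappa_p\alpha_p\gamma_p+Ck\ell^{-3/2}.
\label{energy}
\end{equation}

\paragraph*{Entropy of the trial state}
Let $\nu_1,\dots,\nu_M$ be the singular values of the matrix $(\alpha_py_{pp'}\gamma_{p'})$, and put $\Gamma(y)=\sum_jg(\nu_j)$. We show in four steps that
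\begin{equation}
\mathcal S(\rho)\ge\sum_{\rm boxes}\big[\mathbb E\,\Gamma(y)-C\ell^{-1/8}\ln\ell\big].
\label{entropy}
\end{equation}
This holds for any initial state in place of $\omega|_\Lambda$.

\emph{Step 1: reduction to pure states.} Decompose the initial state into pure states and condition on all the records. By concavity, $\mathcal S(\rho)$ is at least the average entropy obtained by applying the random $R(w)$ to the resulting pure state $\psi$. For a given box let
\begin{equation*}
\delta^2=\sum_{p,p'}\|(A_{pp'}-y_{pp'})\psi\|^2 .
\end{equation*}
The measurement gives $\mathbb E\,\delta^2=M^2\ell^{-1/2}$. The matrix $y$ is almost surely invertible.

\emph{Step 2: embedding into oscillators.} For $w=(a,b)$ and $w'=(a',b')$ write $\sigma_A(w,w')=a\cdot Ab'-a'\cdot Ab$, and define $\sigma_y$ likewise. Then $[G(w),G(w')]=-i\sigma_A(w,w')$.

For anti-Hermitian $B_1,B_2$, differentiation of $e^{-\tau(B_1+B_2)}e^{\tau B_1}e^{\tau B_2}$ in $\tau$ shows that
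\begin{equation*}
e^{B_1}e^{B_2}=e^{B_1+B_2}e^{[B_1,B_2]/2}
\end{equation*}
up to an error bounded by a constant times the norms of the two double commutators. Since $|u_p|\le2/\ell$, we have $\|[G(w),A_{pp'}]\|\le C|w|\ell^{-1/2}$. Hence
\begin{multline}
\|R(z)R(w)-R(z+w)e^{i\sigma_A(z,w)/2}\|\\
\le C\ell^{-1/2}(|z|+|w|)^3 .
\label{group}
\end{multline}

Let $\chi(z)$ be a Gaussian of width $\lambda=\ell^{1/8}$, normalized in $L^2(\mathbb R^{2M})$. Define an isometry $\Theta$ and unitaries $W(w)$ by
\begin{align*}
(\Theta\psi)(z)&=\chi(z)R(z)\psi,\\
(W(w)\Psi)(z)&=e^{i\sigma_y(z,w)/2}\,\Psi(z+w).
\end{align*}
The latter satisfy the Weyl relations exactly:
\begin{equation*}
W(w)W(w')=e^{i\sigma_y(w,w')/2}W(w+w').
\end{equation*}
To pass from $\Theta R(w)\psi$ to $W(w)\Theta\psi$, we use Eq.~\eqref{group}, replace $\sigma_A$ by $\sigma_y$, and replace $\chi(z)$ by $\chi(z+w)$. These three changes give
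\begin{multline*}
\|\Theta R(w)\psi-W(w)\Theta\psi\|\\
\le C(1+|w|)^3\big(\lambda^3\ell^{-1/2}+\lambda\delta+\lambda^{-1}\big).
\end{multline*}
Let $\varepsilon^2$ be the square of the left side, integrated against $\varphi(w)$. Then $\mathbb E\,\varepsilon^2\le C\ell^{-1/4}$.

\emph{Step 3: the entropy for exact oscillators.} Give each box a register $L^2(\mathbb R^{2M},dw)$, and consider the two isometries
\begin{align*}
I_R:\ \psi&\mapsto\sqrt{\varphi(w)}\,\Theta R(w)\psi,\\
I_W:\ \psi&\mapsto\sqrt{\varphi(w)}\,W(w)\Theta\psi .
\end{align*}
If $I_R$ acts in every box, the total state is pure. The joint entropy of the registers is then the entropy that we need to bound.

Suppose instead that $I_W$ acts in every box. Rescale $a$ and $b$ to unit variance, and rotate them according to the singular value decomposition that defines the $\nu_j$. Then $\sigma_y=\sum_j\nu_j(a_jb_j'-a_j'b_j)$. By the Stone--von Neumann theorem, $W(w)$ displaces $M$ oscillators and acts trivially on a multiplicity space. Each quadrature of the $j$th oscillator receives noise of variance $\nu_j$, which adds $\nu_j$ quanta.

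The state of the registers depends linearly on the reduced state of all these oscillators. That state has finite second moments, because $\chi$ is Gaussian and $X_p,Y_p$ are bounded. Decompose it into pure states. For each of them, the entropy of the registers equals the output entropy of the noise. By (ii) and concavity, the entropy of the registers is at least $\sum_{\rm boxes}\Gamma(y)$.

\emph{Step 4: comparison.} Replace $I_R$ by $I_W$ in one box at a time, as in the telescoping argument of Ref.~\cite{leung}. Each replacement moves the total vector by the $\varepsilon$ of that box. It leaves the joint state of all \emph{other} registers unchanged, since both maps are isometries. The change in the joint entropy is therefore a change in the entropy of one register conditioned on the others.

Differentiating the definitions in $w$, and using $\|X_p\|,\|Y_p\|\le C\ell^{3/2}$, shows that this register has
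\begin{equation*}
\langle-\nabla_w^2+|w|^2\rangle\le C\ell^3(1+|y|^2)
\end{equation*}
both before and after. By (iii), the entropy changes by at most
\begin{equation*}
C(\varepsilon+\ell^{-1/8})\ln[\ell(2+|y|)].
\end{equation*}
The moments of $|y|$ are bounded uniformly in $\ell$. By the Cauchy--Schwarz inequality, the average change is at most $C\ell^{-1/8}\ln\ell$. This proves Eq.~\eqref{entropy}.

\paragraph*{Free energy at half filling}
Insert Eqs.~\eqref{energy} and \eqref{entropy} into the Gibbs variational principle and let $\Lambda$ grow. This gives
\begin{equation}
\ell^2F(T)\ge T\big[\mathbb E\,\Gamma(y)-C\ell^{-1/8}\ln\ell\big]-\Delta E .
\label{master}
\end{equation}

To prove Eq.~\eqref{debye}, fix $b_0>0$ and choose
\begin{equation*}
\ell=\lceil b_0v/T\rceil,\quad \alpha_p\gamma_p=\frac{n_p}{m},\quad n_p=\frac1{e^{\pi|p|/b_0}-1}.
\end{equation*}
As $T\to0$, the convergence of block averages and the orthonormality of the $u_p$ give $y_{pp'}\to m\delta_{pp'}$ in probability. Since $\Gamma$ is continuous and nonnegative, $\liminf\mathbb E\,\Gamma\ge\sum_pg(n_p)$. Equation~\eqref{energy} gives $\Delta E\le T\sum_p\pi|p|n_p/b_0+o(T)$. Therefore
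\begin{equation*}
\liminf_{T\to0}\frac{F(T)}{T^3}\ge-\frac1{b_0^2v^2}\sum_p\ln\big(1-e^{-\pi|p|/b_0}\big).
\end{equation*}
Now let the set of modes exhaust all $p$, and then let $b_0\to\infty$. The right side tends to
\begin{equation*}
-\frac1{2\pi v^2}\int_0^\infty x\ln(1-e^{-x})\,dx=\frac{\zeta(3)}{2\pi v^2}.
\end{equation*}

Equation~\eqref{uniform} must be uniform in $U$, so we avoid the ergodic theorem. Use the single mode $p=(1,1)$ with $\alpha_p\gamma_p=2$. All constants in Eqs.~\eqref{energy} and \eqref{entropy} are then absolute. Here $|A|\le1/2$ and $\omega(A)=m$. Concavity of $g$ gives $g(2|A|)\ge2|A|g(1)$, and subadditivity controls the pointer noise. Thus
\begin{equation*}
\mathbb E\,\Gamma\ge4m\ln2-g(2\ell^{-1/4}).
\end{equation*}

Let $\bar k$ be any upper bound on $k$, and let $m\ge m_0$. For $\ell$ above an absolute constant, the bracket in Eq.~\eqref{master} exceeds $2m_0$ and $\Delta E\le7\bar k/\ell$. Choosing $\ell=\lceil7\bar k/(m_0T)\rceil$ yields
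\begin{equation}
F(T)\ge\frac{m_0^3T^3}{64\,\bar k^2}\qquad(T\le c\bar k).
\label{onemode}
\end{equation}
The next paragraph shows that $\bar k=CJ$ is allowed, which proves Eq.~\eqref{uniform}.

\paragraph*{Comparison with the Heisenberg model}
Let $H_L$ be Eq.~\eqref{ham} on an $L\times L$ square with constant $|\mu|\le U/4$. Let $H_S=J\sum_{\langle ij\rangle}(\mathbf S_i\cdot\mathbf S_j-\frac14)$, and let $E_S$ be its ground-state energy with all sites singly occupied. For large $U/t$ we claim
\begin{equation}
H_L\ge H_S-\frac{Ct^4L^2}{U^3},\quad \min H_L\le E_S+\frac{Ct^4L^2}{U^3}.
\label{sw}
\end{equation}

We use the standard strong-coupling transformation \cite{mgy}. Split the hopping as $K_0+K_++K_-$, where $K_+$ creates a doublon-hole pair and $K_-=K_+^\dagger$. Put $D=\sum_iq_i^2$, $Q=\sum_iq_i$ and $\Xi=(K_+-K_-)/U$. Taylor's formula gives
\begin{equation*}
e^\Xi(H_L-H_S)e^{-\Xi}=\frac U2D-\mu Q+K_0+\sum_\alpha O_\alpha+O'.
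\end{equation*}
The remainder is bounded by nested commutators of local terms, so $\|O'\|\le Ct^4L^2/U^3$. The $O_\alpha$ are local, have norm at most $CJ$, and only boundedly many touch each site.

Let $P$ project the support of $O_\alpha$ onto single occupancy. Then $PO_\alpha P=0$ in each case:
\begin{itemize}
\item A term with an odd number of hops changes the particle number of a sublattice.
\item Two hops on different bonds cannot restore single occupancy.
\item Two hops on the same bond give $J(\mathbf S_i\cdot\mathbf S_j-\frac14)$, which we group with the term of $-H_S$ that cancels it.
\end{itemize}
For any operator $O$ and projector $P$, and in any state,
\begin{equation}
|\langle O-POP\rangle|\le2\|O\|\langle1-P\rangle^{1/2}.
\label{proj}
\end{equation}
It follows that $\sum_\alpha O_\alpha\ge-UD/8-Ct^4L^2/U^3$. Also $K_0\ge-4tD$ and $|\mu Q|\le UD/4$. For $U\ge32t$ this proves the first claim.

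For the second, take $\phi$ with $D\phi=0$. The same expansion shows that the energy of $e^{-\Xi}\phi$ is $\langle\phi|H_S|\phi\rangle$ up to $Ct^4L^2/U^3$.

Finally, use $\omega$ as a trial state for the model with hopping $2t$. Its energy per site is $f(0,0)-2k\le-2k$. By Eq.~\eqref{sw} for that model, this is at least $-CJ$. Hence $k\le CJ$.

\paragraph*{Flatness of the Mott plateau}
We need
\begin{equation}
f(\mu,0)=f(0,0)\qquad(|\mu|\le U/2-10t).
\label{plateau}
\end{equation}
A Mott gap at large $U$ was recently proved in Ref.~\cite{gap}. We include a short derivation for the window used here, in a world-line language like that used for bosons in Ref.~\cite{ffu}.

Put $\beta=1/T$, $Z={\rm Tr}\,e^{-\beta H}$ and $\Delta=U/2-|\mu|$. Expand ${\rm Tr}\,Qe^{-\beta H}$ in the hopping on a finite square $\Lambda$, and resolve the charges $q_i$. A hop either moves a doublon or a hole, with norm $t$, or creates or annihilates a pair, with norm $\sqrt2t$. Orient doublons forward in imaginary time and holes backward. The charged segments then join into disjoint loops, and $Q$ is the sum of their winding numbers.

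Fix one loop and resum all hops that do not belong to it. The result is the trace of a product of its hopping operators and of factors $P_Be^{-\tau H_B}$. Here $B$ is the set of sites that the loop occupies during an interval of length $\tau$, $P_B$ fixes their charges, and $H_B$ omits the bonds that touch $B$. We have
\begin{equation*}
{\rm Tr}\,P_Be^{-\beta H_B}\le e^{-\beta\Delta|B|}Z_{\Lambda\setminus B}\le e^{-\beta\Delta|B|}Z .
\end{equation*}
The last step follows by filling $B$ with single atoms in the variational principle. By H\"older's inequality for traces, the weight of the loop is at most $Z$ times the product of its hopping norms times $e^{-\Delta\mathcal T}$, where $\mathcal T$ is its total time length.

A winding loop has $\mathcal T\ge\beta$, and the modulus of its winding number is at most its number of crossings of time zero. Follow the loop from such a crossing. Each step involves a duration, one of four neighbors, and one of two kinds of hop. The last duration is fixed by the return to the starting point. Therefore
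\begin{equation*}
\frac{|\langle Q\rangle|}{|\Lambda|}\le2e^{-\beta t/4}\sum_{n\ge0}\Big[\frac{4(1+\sqrt2)t}{\Delta-t/4}\Big]^n .
\end{equation*}
The series converges uniformly for $\Delta\ge10t$. Integrating over $\mu$ and letting $\beta\to\infty$ proves Eq.~\eqref{plateau}.

The function $f(\mu,T)$ is concave in $\mu$, and even by particle-hole symmetry. Throughout the window we thus have
\begin{equation}
f(\mu,0)-f(\mu,T)\ge F(T).
\label{window}
\end{equation}

\paragraph*{Temperature and correlations in the trap}
Let $\Omega(T)$ be the grand potential of the cloud, on any finite lattice containing $\mathcal M$. It is concave in $T$, so $T\mathcal S\ge\Omega(0)-\Omega(T)$.

Fill $\mathcal M$ with $L\times L$ squares, cut the bonds that leave them, and replace $\mu_i$ in each square by its value at one site. As $V\to0$ the squares cover all but a vanishing fraction of $\mathcal M$. The Hamiltonian changes in norm by at most $|\mathcal M|[Ct/L+o(1)]$. The grand potential per site of each square is within $Ct/L$ of $f(\mu,T)$. The rest of the cloud contributes a nonnegative amount to $\Omega(0)-\Omega(T)$. Letting $V\to0$ and then $L\to\infty$, Eq.~\eqref{window} gives
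\begin{equation}
s\ge F(T)/T .
\label{sbound}
\end{equation}
The right side increases with $T$, because $F$ is convex and $F(0)=0$. For small $s_0$, Eq.~\eqref{uniform} therefore first forces $T\le cJ$ and then gives Eq.~\eqref{cool}. In particular $s\to0$ forces $T\to0$, and Eq.~\eqref{debye} gives Eq.~\eqref{coolsharp}.

Next, $\Omega(T)\le\Omega(0)$ implies $\langle H\rangle-\Omega(0)\le T\mathcal S$. Cut $\mathcal M'$ into squares in the same way. The energy of the rest of the cloud is at least its ground-state energy. By Eq.~\eqref{sw}, the squares have an average excess energy per site of at least
\begin{equation*}
2J(h_0-h)-Ct^4/U^3
\end{equation*}
in the limit. In a two-dimensional harmonic trap, area is proportional to the range of $\mu_i$. Since $\mu_0\ge0$, this gives $|\mathcal M|/|\mathcal M'|\le4$ in the limit. Hence
\begin{equation}
h_0-h\le2Ts/J+Ct^2/U^2 .
\label{hbound}
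\end{equation}
With Eq.~\eqref{cool}, this is the right inequality of Eq.~\eqref{mag}.

\paragraph*{The cost of charge fluctuations}
Let $x$ be the average of $\langle q_i^2\rangle$ over $\mathcal M'$. For any $U>0$ and any $T$, we show that
\begin{equation}
h\le C(1+U/t)\sqrt x,\qquad h\le h_0-cx .
\label{two}
\end{equation}
These imply the left inequality of Eq.~\eqref{mag}. Indeed, either $h\le h_0/2$, or the first bound gives $x\ge ct^2/(U+t)^2$ and the second applies.

For the first bound, let $B$ be the part of $K_+$ on one bond and put $O=[H,B-B^\dagger]$. Stationarity gives $\langle O\rangle=0$, and $\|O\|\le Ct(U+t)$ for small $V$. Let $P$ impose single occupancy on the bond and its neighbors, and let $\Pi$ project onto the singlet of the bond. Then $POP=2B^\dagger BP=8t^2\Pi P$. By Eq.~\eqref{proj},
\begin{equation*}
\langle\Pi P\rangle\le C(1+U/t)\langle1-P\rangle^{1/2}.
\end{equation*}
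Now use $-\mathbf S_i\cdot\mathbf S_j\le\frac34\Pi\le\frac34(\Pi P+1-P)$ and average over the bonds.

For the second bound, measure all the charges, and replace every hole or doublon by an uncorrelated, maximally mixed spin $\frac12$. This gives a state of the Heisenberg model with the same $\langle\mathbf S_i\cdot\mathbf S_j\rangle$. We claim that its energy, in units of the exchange, can be lowered by an absolute constant near each inserted spin $i$.

Let $\mathbf L$ be the total spin of the four neighbors of $i$, and put $\eta=\langle\mathbf L^2\rangle$. Let $H_1=\mathbf S_i\cdot\mathbf L$, and let $H_2$ be the sum over the other bonds that touch those neighbors. Initially $\langle H_1\rangle=0$. Two operations are available.

The first discards spin $i$ and applies the trace-preserving map with Kraus operators
\begin{equation*}
2^{-1/2}(1-\tau H_1)(1+\tau^2\mathbf L^2/4)^{-1/2}|\sigma\rangle_i,\qquad\sigma=\uparrow,\downarrow .
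\end{equation*}
The energy changes by
\begin{equation*}
-\tau\langle\{H_1,H_1+H_2\}\rangle+O(\tau^2)=-\tau\eta/2+O(\tau^2),
\end{equation*}
because the inserted spin is unpolarized. Taking $\tau=c\eta$ gains at least $c\eta^2$.

The second replaces the five spins by the rotation-invariant mixture of ground states of $H_1$. Afterwards $\langle H_1\rangle=-3/2$ and $\langle H_2\rangle=0$. Beforehand $|\langle H_2\rangle|\le C\sqrt\eta$, by Eq.~\eqref{proj}, because $H_2$ has no matrix elements within the subspace $\mathbf L=0$. The gain is at least $3/2-C\sqrt\eta$.

For every $\eta$, one of the two gains exceeds an absolute constant. Operations at sites of the same translate of $5\mathbb Z^2$ do not interfere, and some translate contains at least $1/25$ of the inserted spins. The final energy cannot lie below the Heisenberg ground-state energy, and boundary terms vanish as $V\to0$. This proves the second bound in Eq.~\eqref{two}.

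\paragraph*{A variant that needs only Heisenberg order}
Equation~\eqref{mag} can also be obtained without Ref.~\cite{ms}. The Heisenberg model has $m\ge m_0$ by Refs.~\cite{chadha,khl}, and Eq.~\eqref{entropy} applies to it unchanged. The averaged relative rotation on a bond is a diagonal matrix, so its energy cost is at most $CJ\,\mathbb E|\boldsymbol\theta_i-\boldsymbol\theta_j|^2$. Thus Eq.~\eqref{onemode} holds for that model with $\bar k=CJ$.

Conjugating its Gibbs state by $e^{-\Xi}$ and using Eq.~\eqref{sw} gives
\begin{equation*}
f(\mu,0)-f(\mu,T)\ge F_{\rm Heis}(T)-Ct^4/U^3
\end{equation*}
for $|\mu|\le U/4$. Cutting $\mathcal M'$ into squares then yields
\begin{equation*}
T\le CJ\big[\sqrt s+(t/U)^{2/3}\big]
\end{equation*}
for small $s$ and $t/U$. Inserting this into Eq.~\eqref{hbound} and using Young's inequality gives Eq.~\eqref{mag} again.

\end{document}
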